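\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ber}{\mathcal{B}}
\newcommand{\Qs}{\mathcal{Q}^*_n}
\newcommand{\vu}{\overline{v}}
\newcommand{\vl}{\underline{v}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\title{How Sure Can Your Data Make You?\\ Data-Driven Newsvendor: Exact Optimality Beyond the Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A newsvendor observes $n$ samples from an unknown demand distribution and places an order. Besbes and Mouchtaki found the policy that minimizes the worst-case \emph{expected} relative regret. We extend exact optimality, over all policies and all distributions, to the rest of the regret distribution. Our main result concerns the requirement that relative regret be at most $\eps$ with probability $1-\delta$. For every critical fractile $q$, every $\delta\le 1/5$ and every $\eps$ below a universal constant, we determine the \emph{exact} number of samples needed and give a policy that attains it. This number is asymptotic to $z_\delta^2/(4q(1-q)\eps^2)$, where $z_\delta$ is the upper $\delta$-quantile of the standard Gaussian. Sample Average Approximation (SAA) needs asymptotically \emph{four times} as many samples, and so does the policy that is optimal in expectation. We also solve the minimax problem, at every data size, for a class of convex criteria that includes the mean, higher moments and conditional value-at-risk. Finally, for the mean, we prove that the optimal order statistics are always that of SAA and a neighbor, which had been observed only numerically.
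\end{abstract}

\section{Introduction}

In the newsvendor problem, an order is placed before demand is known, and both leftover units and shortages are costly. When the order is computed from past demands, its quality is random, since an unrepresentative history leads to a poor order. The usual measure of quality is the relative regret: the excess expected cost of the order, as a fraction of the cost of an oracle who knows the distribution.

\citet{BM} solved the minimax problem for the mean of this random variable. Their main theorem says that, among all mappings from data to orders, a mixture of two consecutive order statistics is optimal. They also showed that SAA, which orders the empirical quantile, is asymptotically optimal down to the leading constant.

A firm has only one history, however, and may want a guarantee that holds for most histories. This is the form in which \citet{LRS} posed the problem. It raises two questions. How many samples does it take to be within a factor $1+\eps$ of the oracle with probability $1-\delta$? And are the policies that are best on average still the right ones? To our knowledge, the available answers are bounds for SAA and lower bounds that differ from them by large factors.

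\subsection{Main contributions}

\textit{Convex criteria.} We first replace the mean by any rank-dependent convex criterion, such as a higher moment or the conditional value-at-risk (CVaR) of the regret. For every $n$, a deterministic weighted average of order statistics is minimax among all policies, and its weights solve an explicit convex program (Theorem~\ref{thm:convex}). For the mean, \citet{BM} left the index $k$ of their optimal policy undetermined and observed numerically that $k\in\{\lceil qn\rceil,\lceil qn\rceil+1\}$. We prove this for all $n$ and $q$ (Theorem~\ref{thm:index}).

\textit{Optimal high-probability policy.} Our main result treats the quantiles of the regret, which are not convex criteria. We give a formula $\eps_n(\delta)$, a one-dimensional maximum involving only binomial probabilities. It equals the minimax $(1-\delta)$-quantile of the regret whenever $\delta\le1/5$ and $\eps_n(\delta)\le\eps_0$, where $\eps_0$ is a universal constant (Theorem~\ref{thm:main}). This is an equality at finite $n$, so it determines the sample complexity to the last sample. The optimal policy averages the order statistics across a confidence interval for the critical quantile. We do not compute $\eps_0$. We do show that some restriction on each of $\eps$ and $\delta$ is necessary (Proposition~\ref{prop:limits}).

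\textit{A factor of four.} In contrast with the expected regret, the gap between SAA and the optimum persists for large data sizes. As $\eps\to0$, SAA and the policy of \citet{BM} need four times the optimal number of samples, uniformly in $q$ and $\delta\le 1/5$ (Theorem~\ref{thm:asym}). Table~\ref{tab} compares these results with earlier guarantees.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{llcc}
Policy & Source & Number of samples & Example\\ \hline
SAA & \citet{LPU}, sufficient & $\frac{(18+8\eps)\log(2/\delta)}{\min(q,1-q)\,\eps^2}$ & $664/\eps^2$\\
SAA & \citet{CM}, sufficient & $\frac{(2+\eps)^2\log(2/\delta)}{2\min(q,1-q)^2\,\eps^2}$ & $738/\eps^2$\\
SAA & This paper, sharp & $(1+o(1))\frac{z_\delta^2}{q(1-q)\eps^2}$ & $30.1/\eps^2$\\ \hline
Optimal & This paper, sharp & $(1+o(1))\frac{z_\delta^2}{4q(1-q)\eps^2}$ & $7.5/\eps^2$
\end{tabular}
\caption{\textbf{Samples needed for relative regret $\eps$ with probability $1-\delta$.} The last column gives the leading term as $\eps\to0$ for $q=0.9$ and $\delta=0.05$.}
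\label{tab}
\end{table}

\subsection{Related literature}

High-probability bounds for SAA were obtained by \citet{LRS} and improved by \citet{LPU} and \citet{CM}. \citet{CS} proved a lower bound of the same order in $\eps$. These works identify the rate, but neither the constant nor an optimal policy.

The closest work is \citet{BM}, from which we take the model and the idea of writing regret as an integral of Bernoulli regrets. That approach was extended to contextual data by \citet{BMM} and to censored data by \citet{KM}, in both cases for expected regret.

\citet{BR} study the CVaR of the realized loss, taken jointly over the history and the future demand, on a bounded support. They show that averaging a window of order statistics is rate-optimal for that criterion. They also reduce the worst case to Bernoulli demand for mixtures of convex combinations of order statistics, and optimize within that class. Window averages, and Bernoulli reductions beyond the mean, thus appear in their work. Our criteria differ from theirs, as they apply to the relative regret in expected cost, and our finite-sample optimality holds among all policies.

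Several of our tools come from statistical decision theory. The monotone rearrangement in Theorem~\ref{thm:convex} is that of \citet{KR}, and the randomized confidence limits in Section~\ref{sec:tail} are those of \citet{Stevens}. In treatment choice, \citet{Manski} splits a decision between two actions to equalize their worst regrets, and \citet{KLQ} show that nonlinear regret calls for such fractional rules. Quantiles of the loss are studied as a criterion by \citet{MT} and, through testing lower bounds, by \citet{MVS}. Our lower bound is also a two-point testing argument. The main new step is to show that it is attained exactly over a nonparametric class.

\section{Problem Formulation}

We scale costs so that a unit of shortage costs $q\in(0,1)$ and a leftover unit costs $1-q$. Let $\mathcal F$ be the set of distributions on $[0,\infty)$ with finite mean. For $F\in\mathcal F$, the expected cost of an order $x$ is
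\[
c_F(x)=(1-q)\int_{-\infty}^xF(y)\,dy+q\int_x^\infty(1-F(y))\,dy .
\]
This convex function is minimized at any $q$-quantile $x^*$ of $F$, with value $\opt(F)$. The relative regret is $R_F(x)=(c_F(x)-\opt(F))/\opt(F)$, where $0/0=0$ and $a/0=\infty$ for $a>0$.

\paragraph{Policies and objectives.} A policy $\pi$ is a measurable, possibly randomized, map from independent samples $D_1,\dots,D_n\sim F$ to an order $X^\pi\ge0$. We write $D_{1:n}\le\dots\le D_{n:n}$ for the order statistics, so that SAA orders $D_{\lceil qn\rceil:n}$. A policy is \emph{$(\eps,\delta)$-accurate} if $\Pb(R_F(X^\pi)>\eps)\le\delta$ for every $F\in\mathcal F$. With $Q_\delta(R)=\inf\{a:\Pb(R>a)\le\delta\}$, our main objects are
\[
\Qs(\delta)=\inf_\pi\sup_{F\in\mathcal F}Q_\delta\big(R_F(X^\pi)\big)
\]
and $n^{\opt}(\eps,\delta)$, the least $n$ for which an $(\eps,\delta)$-accurate policy exists.

\paragraph{Notation.} Let $\Ber_p$ put mass $p$ at $0$ and mass $1-p$ at $1$. For $p\in(0,1)$ and $x\in[0,1]$,
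\begin{equation}\label{eq:bern}
R_{\Ber_p}(x)=\begin{cases}\rho(p)(1-x),&p\le q,\\ \rho(p)\,x,&p\ge q,\end{cases}
\qquad\text{where}\quad \rho(p)=\frac{|p-q|}{\min\{(1-q)p,\;q(1-p)\}} .
\end{equation}
Throughout, $U$ is uniform on $(0,1)$ and independent of the data. For $N\sim\mathrm{Bin}(n,p)$ we set
\[
b_j(p)=\Pb(N=j),\qquad B_j(p)=\Pb(N\ge j),\qquad T(v,p)=\Pb(N+U>v).
\]
Thus $T(j+\gamma,p)=(1-\gamma)B_j(p)+\gamma B_{j+1}(p)$ for integer $j$ and $\gamma\in[0,1]$. We let $N_y=\#\{i:D_i\le y\}$. The standard Gaussian cdf is $\Phi$, and $z_\delta=\Phi^{-1}(1-\delta)$. The appendix contains all proofs.

\section{Convex Criteria: Optimal Policies across Data Sizes}\label{sec:convex}

Let $\varphi:[0,\infty)\to[0,\infty)$ be convex, nondecreasing and nonconstant, with $\varphi(\infty)=\infty$. Let $g$ be a nonincreasing probability density on $(0,1)$, with cdf $\Gamma$. We call
\[
\M(R)=\int_0^1\varphi(Q_t(R))\,g(t)\,dt
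\]
a \emph{convex criterion}. Taking $g=1$ gives $\E[\varphi(R)]$. Taking $\varphi(x)=x$ and $g=\delta^{-1}\one_{(0,\delta)}$ gives the CVaR.

\subsection{Averaging Policies and their Worst Case}

\begin{definition}[Averaging policy]
Let $f:\mathbb R\to[0,1]$ be nondecreasing, with $f=0$ on $(-\infty,1)$ and $f=1$ on $[n,\infty)$. The averaging policy with profile $f$ orders
\[
X^f=\sum_{i=1}^n\big[f(i+U)-f(i-1+U)\big]D_{i:n}.
\]
\end{definition}

The total weight on the samples that are at most $y$ is $f(N_y+U)$. If $f$ takes a constant value $f_j$ on each $[j,j+1)$, the policy is deterministic, and we identify it with a point of the polytope $\mathcal P_n=\{0=f_0\le f_1\le\dots\le f_n=1\}$. By \eqref{eq:bern}, its value under $\Ber_p$ is
\[
J(f,p)=\begin{cases}
\sum_{j=0}^n\varphi\big(\rho(p)f_j\big)\,\big[\Gamma(B_j(p))-\Gamma(B_{j+1}(p))\big],&p\le q,\\[1mm]
\sum_{j=0}^n\varphi\big(\rho(p)(1-f_j)\big)\,\big[\Gamma(1-B_{j+1}(p))-\Gamma(1-B_j(p))\big],&p\ge q.
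\end{cases}
\]

\begin{proposition}\label{prop:bern}
For every convex criterion and every $f\in\mathcal P_n$, $\ \sup_{F\in\mathcal F}\M(R_F(X^f))=\sup_{0<p<1}J(f,p)$.
\end{proposition}

\subsection{Reduction from Arbitrary Policies to Averaging Policies}

\begin{theorem}[Optimal Policy for Convex Criteria]\label{thm:convex}
For every $n\ge1$, every $q\in(0,1)$ and every convex criterion,
\[
\inf_\pi\sup_{F\in\mathcal F}\M\big(R_F(X^\pi)\big)=\min_{f\in\mathcal P_n}\ \sup_{0<p<1}J(f,p),
\]
and any minimizer $f$ defines a minimax policy.
\end{theorem}

The right side is a convex program in $n-1$ variables, and for CVaR it is a semi-infinite linear program. For the mean, it is the problem solved by \citet{BM}.

\subsection{Location of the Optimal Order Statistics for the Mean}

The worst expected regrets of $D_{j:n}$ from under-ordering and from over-ordering on Bernoulli demand are
\[
\mathcal R_j^-=\sup_{0<p<q}\rho(p)B_j(p),\qquad \mathcal R_j^+=\sup_{q<p<1}\rho(p)(1-B_j(p)).
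\]
Theorem 4 and Corollary 1 of \citet{BM} state the following for the expected regret. If $\mathcal R_1^-<\mathcal R_1^+$, then $D_{1:n}$ is minimax. If $\mathcal R_n^->\mathcal R_n^+$, then $D_{n:n}$ is minimax. Outside these two degenerate cases, a mixture of $D_{k-1:n}$ and $D_{k:n}$ is minimax, as is the corresponding convex combination, for some $k\in\{2,\dots,n\}$ with
\begin{equation}\label{eq:cross}
\mathcal R_{k-1}^-\ge\mathcal R_{k-1}^+\quad\text{and}\quad \mathcal R_k^-\le\mathcal R_k^+ .
\end{equation}

\begin{theorem}[Location of the Optimal Index]\label{thm:index}
For all $n$ and $q$, every $k$ satisfying \eqref{eq:cross} obeys $qn<k<qn+2$. In particular, $k\in\{\lceil qn\rceil,\lceil qn\rceil+1\}$. The degenerate cases can occur only if $n\min(q,1-q)<1$, and in those cases SAA is minimax.
\end{theorem}

\section{Optimal Data-Driven Policy for High-Probability Guarantees}\label{sec:tail}

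We now turn to $\Qs(\delta)$ for $\delta\in(0,1/2)$. We derive a lower bound from pairs of Bernoulli distributions, use it to build a candidate policy, and then prove that the candidate is optimal.

\subsection{A Lower Bound for All Policies}

For $p\in(0,1)$, define $\vl(p)<\vu(p)$ by $T(\vu(p),p)=\delta$ and $T(\vl(p),p)=1-\delta$. Both functions are continuous and strictly increasing. Call a pair $0<p<q<p'<1$ \emph{confusable} if $\vu(p)>\vl(p')$. By the Neyman--Pearson lemma, this holds exactly when no test between $\Ber_p$ and $\Ber_{p'}$ based on $n$ samples has both error probabilities at most $\delta$. Let
\begin{equation}\label{eq:epsn}
\eps_n(\delta)=\sup\left\{\frac{\rho(p)\rho(p')}{\rho(p)+\rho(p')}:\ (p,p')\text{ is confusable}\right\}\in(0,\infty].
\end{equation}
A test may ignore samples, so $\eps_n(\delta)$ is nonincreasing in $n$.

\begin{proposition}\label{prop:lower}
For all $n$, $q$ and $\delta<1/2$, no policy is $(\eps,\delta)$-accurate if $\eps<\eps_n(\delta)$.
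\end{proposition}

\subsection{Candidate Policy}

Let $r=\vl(q)$ and $s=\vu(q)$, and suppose that $1<r<s<n$. For $v\in[r,s]$, the numbers $\vu^{-1}(v)\le q\le\vl^{-1}(v)$ are the one-sided confidence limits for $p$ after observing $N+U=v$. Set
\[
\rho_-(v)=\rho\big(\vu^{-1}(v)\big),\qquad \rho_+(v)=\rho\big(\vl^{-1}(v)\big).
\]
These are the largest regrets of ordering $0$ and of ordering $1$ over the confidence interval. The function $\rho_-$ decreases to $\rho_-(s)=0$, and $\rho_+$ increases from $\rho_+(r)=0$. The candidate balances the two.

\begin{definition}[Confidence-window policy]
The policy $\pi^\delta$ is the averaging policy whose profile $f^\delta$ is $0$ below $r$, is $1$ above $s$, and satisfies
\[
f^\delta(v)=\frac{\rho_+(v)}{\rho_-(v)+\rho_+(v)}\qquad\text{for }v\in[r,s].
\]
\end{definition}

A pair is confusable exactly when $\vl(p')<v<\vu(p)$ for some $v\in(r,s)$. Hence \eqref{eq:epsn} reduces to a line search,
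\begin{equation}\label{eq:line}
\eps_n(\delta)=\max_{r\le v\le s}\frac{\rho_-(v)\rho_+(v)}{\rho_-(v)+\rho_+(v)},
\end{equation}
and therefore
\begin{equation}\label{eq:key}
\rho(p)\,f^\delta(\vu(p))\le\eps_n(\delta)\qquad\text{for all }p\in(0,q].
\end{equation}

\subsection{Optimality and Exact Sample Complexity}

Inequality \eqref{eq:key} and its mirror image show that $\pi^\delta$ matches the lower bound on Bernoulli demand. For general $F$ there are two obstacles. A quantile of an average can exceed the quantile of each term, so the proof of Proposition~\ref{prop:bern} does not apply. In addition, a single distribution can cause both under-ordering and over-ordering, and a union bound would give $2\delta$.

The next result overcomes both. It charges each type of error a share of $\delta$ equal to a corresponding share of the oracle's cost. We allow negative demands so that the result can be reflected.

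\begin{proposition}\label{prop:one}
There is a universal $\eta_0>0$ such that the following holds whenever $\delta\le1/5$ and $z_\delta/\sqrt{nq(1-q)}\le\eta_0$. The policy $\pi^\delta$ is well defined. For every distribution $F$ on $\mathbb R$ with finite mean and $\opt(F)>0$, and every minimizer $x^*$ of $c_F$, its order $X$ satisfies
\[
\Pb\big(X<x^*,\ R_F(X)>\eps_n(\delta)\big)\le\nu\delta,\qquad\text{where}\quad \nu=\frac{(1-q)\int_{-\infty}^{x^*}F(y)\,dy}{\opt(F)} .
\]
\end{proposition}

The proof separates the number of samples below the smallest acceptable order from the positions of the samples. When $F$ is not a two-point distribution, the positions add noise to the order, but they also leave a margin in the cost. We show that the margin always pays for the noise, however close $F$ is to a two-point distribution. This is why no error term remains.

\begin{theorem}[Optimal High-Probability Policy]\label{thm:main}
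There is a universal constant $\eps_0>0$ such that, for every $q\in(0,1)$ and $\delta\in(0,1/5]$, the following hold.
\begin{enumerate}
\item[i)] For every $n$ with $\eps_n(\delta)\le\eps_0$, the policy $\pi^\delta$ is well defined and minimax:
\[
\Qs(\delta)=\sup_{F\in\mathcal F}Q_\delta\big(R_F(X^{\pi^\delta})\big)=\eps_n(\delta).
\]
\item[ii)] For every $\eps\in(0,\eps_0]$, $\ n^{\opt}(\eps,\delta)=\min\{n:\eps_n(\delta)\le\eps\}$.
\end{enumerate}
\end{theorem}

In this range, knowing in advance that demand takes only the values $0$ and $1$ would not save a single sample. Neither restriction in the theorem can simply be dropped.

\begin{proposition}\label{prop:limits}
i) For $n=2$ and $q=1/2$, we have $\eps_n(1/5)\le3/2$, but no policy is $(3/2,1/5)$-accurate. ii) For fixed $n$ and $q$, as $\delta\uparrow1/2$, $\eps_n(\delta)$ tends to $0$ while $\Qs(\delta)$ stays bounded away from $0$.
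\end{proposition}

\paragraph{Remark (Small data sizes).} Our proof would give only a small value of $\eps_0$, and we do not claim that $1/5$ is the best threshold. For every $n$ and $\delta<1/2$, the value $\Qs(\delta)$ lies between two computable quantities: $\eps_n(\delta)$ and the minimax CVaR of Theorem~\ref{thm:convex}.

\section{Asymptotic Analysis and Comparison with SAA}\label{sec:asym}

Call a policy \emph{SAA-like} if it always orders between $D_{\lceil qn\rceil-1:n}$ and $D_{\lceil qn\rceil+1:n}$. By Theorem~\ref{thm:index}, both minimax policies of \citet{BM} are SAA-like.

\begin{theorem}[A Factor of Four]\label{thm:asym}
Let $\eta=z_\delta/\sqrt{nq(1-q)}$. As $\eta\to0$, uniformly in $q\in(0,1)$, $\delta\in(0,1/5]$ and SAA-like policies $\pi$,
\[
\Qs(\delta)=(1+o(1))\,\frac\eta2,\qquad \sup_{F\in\mathcal F}Q_\delta\big(R_F(X^\pi)\big)=(1+o(1))\,\eta .
\]
Consequently, as $\eps\to0$ and with the same uniformity,
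\[
n^{\opt}(\eps,\delta)=(1+o(1))\frac{z_\delta^2}{4q(1-q)\eps^2},
\]
while the data size from which SAA-like policies are $(\eps,\delta)$-accurate is $(4+o(1))\,n^{\opt}(\eps,\delta)$.
\end{theorem}

The factor comes from hedging. When Bernoulli data cannot reveal whether $0$ or $1$ is the better order, SAA commits to one of them. Ordering halfway between them halves the regret in the bad case, and halving the regret is worth four times the data. The mean regret is linear in the order on Bernoulli demand, so it does not reward this hedge.

Lemma~\ref{lem:profile} in the appendix shows that $\pi^\delta$ is close to a trimmed mean. It puts nearly equal weights on the ranks within about $z_\delta\sqrt{nq(1-q)}$ of $qn$.

\section{Conclusion}

Exact minimax analysis of the data-driven newsvendor extends beyond the mean. It covers convex criteria at every data size, and high-probability guarantees for $\delta\le1/5$ and all sufficiently small regret targets. For the latter, averaging across a confidence window asymptotically saves three quarters of the data that SAA requires. It remains open to find the full range of $(\eps,\delta)$ in which \eqref{eq:epsn} is exact, and to identify the optimal policy outside that range, where three-point distributions matter.

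\appendix
\numberwithin{equation}{section}

\section{Proofs for Section~\ref{sec:convex}}

By the Hardy--Littlewood rearrangement inequality, $\M(R)=\max_W\E[\varphi(R)g(W)]$, where $W$ ranges over uniform variables on $(0,1)$ defined jointly with $R$. We use three properties of $\M$.
\begin{itemize}
\item[(M1)] $\M$ is monotone in the usual stochastic order.
\item[(M2)] $\M(\int R_y\,\mu(dy))\le\sup_y\M(R_y)$ for any probability measure $\mu$.
\item[(M3)] $\M(\E[R\mid N])\le\M(R)$.
\end{itemize}
The first follows from the definition. For the other two, take a maximizing $W$ for the left side and apply Jensen's inequality to $\varphi$. In (M3), $W$ is chosen as a function of $N$ and of independent randomness.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:bern}}]
Bernoulli distributions belong to $\mathcal F$, and point masses give zero regret. It remains to bound $\M(R_F(X^f))$ when $\opt(F)>0$. For every $x$,
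\[
c_F(x)-\opt(F)=\int\big[(q-F(y))^+\one\{x\le y\}+(F(y)-q)^+\one\{x>y\}\big]dy .
\]
Applying this to each order statistic and using the convexity of $c_F$ gives
\[
c_F(X^f)-\opt(F)\le\int\big[(q-F(y))^+f_{N_y}+(F(y)-q)^+(1-f_{N_y})\big]dy .
\]
Where $F(y)\in\{0,1\}$, the integrand vanishes almost surely, since $f_0=0$ and $f_n=1$. The measure
\[
\mu(dy)=\min\{(1-q)F(y),\,q(1-F(y))\}\,dy/\opt(F)
\]
is a probability measure. Dividing by $\opt(F)$ yields $R_F(X^f)\le\int R_y\,\mu(dy)$, where $R_y=\rho(F(y))f_{N_y}$ if $F(y)\le q$ and $R_y=\rho(F(y))(1-f_{N_y})$ otherwise. Since $N_y\sim\mathrm{Bin}(n,F(y))$, we have $\M(R_y)=J(f,F(y))$. Properties (M1) and (M2) finish the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:convex}}]
The function $\sup_pJ(\cdot,p)$ is convex and lower semicontinuous on the compact set $\mathcal P_n$, so its minimum is attained. Proposition~\ref{prop:bern} gives ``$\le$''.

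For ``$\ge$'', let $\pi$ have a finite worst-case value. Its regret under a point mass is then almost surely zero. Consider Bernoulli data, let $N$ be the number of zeros, and let $X=\min(X^\pi,1)$. This truncation does not increase the regret. Almost surely, $X=1$ if $N=0$ and $X=0$ if $N=n$.

Let $G$ be the cdf of $X$ under $\Ber_q$, let $G^{-1}$ be its left-continuous inverse, and put $X'=G^{-1}(T(N+U,q))$. For each $t$, the event $\{X'\le t\}=\{T(N+U,q)\le G(t)\}$ is an upper tail event for $N+U$, and it has probability $G(t)$ under $\Ber_q$. By the Neyman--Pearson lemma, it is at least as likely as $\{X\le t\}$ when $p>q$, and at most as likely when $p<q$. By \eqref{eq:bern}, the regret of $X'$ is stochastically no larger than that of $X$ under every $\Ber_p$.

Let $f_j=1-\E[X'\mid N=j]$. This sequence is nondecreasing and does not depend on $p$. Since $G$ has mass at least $(1-q)^n$ at $1$ and at least $q^n$ at $0$, we have $f_0=0$ and $f_n=1$. By linearity in \eqref{eq:bern}, $R_{\Ber_p}(X^f)=\E[R_{\Ber_p}(X')\mid N]$. Hence (M3) and (M1) give $J(f,p)\le\M(R_{\Ber_p}(X^\pi))$ for all $p$.
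\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:index}}]
\textbf{Step 1.} Suppose that $q=j/n$ with $1\le j\le n-1$. We show that
\begin{equation}\label{eq:sand}
\mathcal R_j^+\le\sqrt{2\pi}\,b_j(q)\max_{u\ge0}u(1-\Phi(u))<\mathcal R_j^- .
\end{equation}
We parametrize by relative entropy, as is common for binomial tails \citep[see, e.g.,][]{ZS}. Let
\[
x=\frac{p(1-q)}{q(1-p)},\qquad K=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}=\log(1-q+qx)-q\log x .
\]
Then $\rho(p)=x-1$ for $p>q$, and $\rho(p)=(1-x)/x>1-x$ for $p<q$. Also $dK/dx=(x-1)\omega(x)$, where $\omega(x)=q(1-q)/[x(1-q+qx)]$ is decreasing. Hence
\[
\frac{K}{(x-1)^2}=\int_0^1t\,\omega(1+t(x-1))\,dt
\]
is decreasing in $x$. Let $d_+(K)$ and $d_-(K)$ be the values of $|x-1|$ on the branches $p>q$ and $p<q$. It follows that $d_+(K)/\sqrt K$ increases in $K$ and $d_-(K)/\sqrt K$ decreases in $K$.

We have $B_j'(p)=(j/p)\,b_j(q)e^{-nK}$ and $dp/p=dK/[q(x-1)]$. Therefore, for $p>q$ and $u=\sqrt{2nK}$,
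\begin{align*}
\rho(p)(1-B_j(p))&=nb_j(q)\int_K^\infty e^{-nt}\frac{d_+(K)}{d_+(t)}\,dt\\
&\le nb_j(q)\int_K^\infty e^{-nt}\sqrt{K/t}\,dt=\sqrt{2\pi}\,b_j(q)\,u(1-\Phi(u)).
\end{align*}
For $p<q$, in the same way,
\[
\rho(p)B_j(p)>nb_j(q)\int_K^\infty e^{-nt}\frac{d_-(K)}{d_-(t)}\,dt\ge\sqrt{2\pi}\,b_j(q)\,u(1-\Phi(u)).
\]
On each branch $u$ ranges over $(0,\infty)$, which proves \eqref{eq:sand}.

\textbf{Step 2.} For fixed $j$, $\mathcal R_j^-$ is nondecreasing in $q$ and $\mathcal R_j^+$ is nonincreasing in $q$. So $\mathcal R_j^->\mathcal R_j^+$ whenever $1\le j\le qn$. The substitution $(p,q,j)\mapsto(1-p,1-q,n+1-j)$ exchanges the two quantities, so $\mathcal R_j^-<\mathcal R_j^+$ whenever $qn+1\le j\le n$. Thus \eqref{eq:cross} forces $k>qn$ and $k-1<qn+1$. The first degenerate case forces $qn<1$, so that $\lceil qn\rceil=1$. The second forces $n<qn+1$, so that $\lceil qn\rceil=n$.
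\end{proof}

\section{Proofs for Section~\ref{sec:tail}}\label{app:tail}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:lower}}]
Choose a confusable pair with $\eps/\rho(p)+\eps/\rho(p')<1$. Regret at most $\eps$ requires $x\ge1-\eps/\rho(p)$ under $\Ber_p$, and $x\le\eps/\rho(p')$ under $\Ber_{p'}$. These two sets are disjoint. An $(\eps,\delta)$-accurate policy would thus give a test with both errors at most $\delta$, a contradiction.
\end{proof}

In the rest of this appendix and in Appendices~\ref{app:asym} and~\ref{app:aux}, we assume $\delta\le1/5$ and write
\[
z=z_\delta>0.84,\qquad \sigma=\sqrt{nq(1-q)},\qquad w=z\sigma,\qquad \eta=z/\sigma .
\]
The symbol $o(1)$ denotes a quantity bounded in absolute value by a \emph{universal} function of $\eta$ that vanishes as $\eta\to0$, and $o(t)$ means $t\cdot o(1)$. Constants in $O(\cdot)$ are universal. All claims are for $\eta$ below a universal threshold.

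As $\eta\to0$, both $\sigma$ and $w$ tend to infinity, while $w=\eta\sigma^2\le\eta n\min(q,1-q)$. Hence, for $0<|p-q|\le5w/n$, both $p/q$ and $(1-p)/(1-q)$ are $1+o(1)$, and
\begin{equation}\label{eq:rho}
|\rho'(p)|=(1+o(1))\,n/\sigma^2,\qquad \rho(p)=(1+o(1))\,n|p-q|/\sigma^2 .
\end{equation}
Let $h(v,p)=b_{\lfloor v\rfloor}(p)/T(v,p)$ be the hazard rate of $N+U$. The Gaussian hazard rate $H=\Phi'/(1-\Phi)$ is increasing and satisfies $H(u)\le1+u$ for $u\ge0$. The next two lemmas are proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:bin}
The following hold uniformly for $|p-q|\le5w/n$.
\begin{enumerate}
\item[i)] For $0\le u\le10z$, $h(np+u\sigma,p)=(1+o(1))H(u)/\sigma$. For $v\le np$, $h(v,p)\le(1+o(1))H(0)/\sigma$.
\item[ii)] $\vu(p)=np+w+o(w)$ and $\vl(p)=np-w+o(w)$. Outside a finite set, both functions have derivative $(1+o(1))n$.
\item[iii)] For $\vu(p)\le v\le np+10w$, $h(v,p)\ge1.15/w$. Hence $T(\vu(p)+tw,p)\le\delta e^{-1.15t}$ for $0\le t\le8$.
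\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:profile}
We have $r=nq-w+o(w)$, $s=nq+w+o(w)$, $1<r<s<n$, and $\eps_n(\delta)=(1+o(1))\eta/2$. The profile $f^\delta$ is continuous, and its slopes on $[r,s]$ lie in an interval $[c_-,c_+]$ with $c_\pm=(1+o(1))/(2w)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:one}}]
The policy is well defined by Lemma~\ref{lem:profile}. Write $\eps=\eps_n(\delta)$, $f=f^\delta$ and $V_y=N_y+U$.

\medskip\noindent\textbf{Step 1: The smallest acceptable order.}
Let $l$ be the unique point below $x^*$ with $R_F(l)=\eps$. We must bound the probability of $\mathcal E=\{X<l\}$. If $\int_{-\infty}^lF=0$, then almost surely no sample is below $l$, and $\Pb(\mathcal E)=0$. Assume therefore that $\int_{-\infty}^lF>0$. Then $\nu>0$ and $p:=F(l)>0$.

Put $\eps'=\eps/\nu$ and $\bar p=q/(1+\eps'(1-q))$, so that $\bar p<q$ and $\rho(\bar p)=\eps'$. The equation $R_F(l)=\eps$ reads $\int_l^{x^*}(q-F)=\eps'(1-q)\int_{-\infty}^{x^*}F$, or equivalently
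\begin{equation}\label{eq:balance}
\eps'(1-q)\int_{-\infty}^lF(y)\,dy=q\int_l^{x^*}\Big(1-\frac{F(y)}{\bar p}\Big)dy .
\end{equation}
The left side is positive, so $p<\bar p$. That is,
\begin{equation}\label{eq:nu}
\nu>\eps/\rho(p).
\end{equation}
Let $V=V_l$ and $\theta=n(q-p)/w$. If $V\le r$, the policy puts no weight on samples at or below $l$. Hence $\mathcal E\subseteq\{V>r\}$ and $\Pb(\mathcal E)\le T(r,p)$.

\medskip\noindent\textbf{Step 2: The case $\theta\ge4$.}
By \eqref{eq:nu}, it suffices to show that
\begin{equation}\label{eq:far}
\rho(p)\,T(r,p)\le\eps_n(\delta)\,\delta\qquad\text{for }0<p\le p_0:=q-4w/n .
\end{equation}
For such $p$ and $\lfloor r\rfloor\le i\le n$, we have $i-np\ge n(q-p)/2$. Therefore
\[
\frac{B_i'(p)}{B_i(p)}\stackrel{(a)}{\ge}\frac{n(q-p)}{2p(1-p)}\stackrel{(b)}{\ge}\frac{q}{p(q-p)}=-\frac{\rho'(p)}{\rho(p)} .
\]
Here $(a)$ uses $B_i'(p)=\E[(N-np)\one\{N\ge i\}]/(p(1-p))$. Inequality $(b)$ follows by adding $n(q-p)^2/4\ge4z^2q(1-q)\ge q(1-q)$ and $n(q-p)^2/4\ge w(q-p)\ge q(q-p)$. So $\rho(p)T(r,p)$ is nondecreasing on $(0,p_0]$.

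At the endpoint, $\rho(p_0)=(8+o(1))\eps$ and $r-\vu(p_0)=(2+o(1))w$. Lemma~\ref{lem:bin}(iii) and $e^{2.3}>9$ now give \eqref{eq:far}.

\medskip\noindent\textbf{Step 3: A reference count.}
From now on $\theta<4$, so $\nu>1/9$ by \eqref{eq:nu}. Set
\[
t=0.9\log(1/\nu)\in[0,2],\qquad \kappa=\vu(p)+tw,\qquad \bar m=n(\bar p-p)\in(0,4w).
\]
Lemma~\ref{lem:bin}(iii) gives $T(\kappa,p)\le\nu\delta$. We will prove that $\Pb(\mathcal E)\le T(\kappa,p)$. This follows from Step 1 if $\kappa\le r$, so assume $\kappa>r$.

We have $s-\kappa=w(\theta-t+o(1))$ and, by \eqref{eq:rho}, $\bar m=w(\theta-1/(2\nu)+o(1))$. Since $1/(2\nu)-t\ge0.9-0.9\log1.8>0.37$,
\begin{equation}\label{eq:room}
s-\kappa\ge\bar m+w/3\ge\tfrac{13}{12}\,\bar m .
\end{equation}
In particular $r<\kappa<s$, and $f(\kappa)=(2-\theta+t)/2+o(1)$.

We next claim that
\begin{equation}\label{eq:scaled}
\rho(p)f(\kappa)\le\eps' .
\end{equation}
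Let $a=1+0.55t$, and define $\tilde p\in[p,q)$ by $\rho(\tilde p)=\rho(p)/a$. The derivative estimates in \eqref{eq:rho} and Lemma~\ref{lem:bin}(ii) give
\[
\vu(\tilde p)-\kappa=w\big[\theta(1-1/a)-t+o(t)\big].
\]
Now $\vu(\tilde p)<s$, the function $f$ is $c_+$-Lipschitz on $\mathbb R$, and its slope on $[\kappa,s]$ is at least $c_-$. Hence
\begin{align*}
f(\vu(\tilde p))-\frac{f(\kappa)}a
&\ge\Big(1-\frac1a\Big)\Big(f(\kappa)+\frac\theta2\Big)-\frac t2+o(t)\\
&=\Big(1-\frac1a\Big)\Big(1+\frac t2\Big)-\frac t2+o(t)=\frac{0.05\,t}{a}+o(t)\ge0 .
\end{align*}
Applying \eqref{eq:key} at $\tilde p$, we get $\rho(p)f(\kappa)\le a^2\eps\le e^{1.1t}\eps\le\eps/\nu$. This proves \eqref{eq:scaled}.

\medskip\noindent\textbf{Step 4: The margin.}
Let $I=\{y\in[l,x^*):F(y)<\bar p\}$. Its length $|I|$ is positive by right-continuity. Define
\[
m=\frac n{|I|}\int_I(F(y)-p)\,dy\in[0,\bar m),\qquad \Lambda=\frac1{p|I|}\int_{-\infty}^lF(y)\,dy .
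\]
The right side of \eqref{eq:balance} is at most
\[
q\int_I\Big(1-\frac F{\bar p}\Big)=|I|\,(1-q)\,p\,(\rho(p)-\eps')\Big(1-\frac m{\bar m}\Big).
\]
Hence $\Lambda\le(\rho(p)/\eps'-1)(1-m/\bar m)$. By \eqref{eq:scaled}, $\Lambda f(\kappa)\le(1-f(\kappa))(1-m/\bar m)$. Using $1-f(\kappa)\ge c_-(s-\kappa)$ and \eqref{eq:room}, we obtain
\begin{equation}\label{eq:margin}
1-(1+\Lambda)f(\kappa)\ge(1-f(\kappa))\frac m{\bar m}\ge\tfrac{13}{12}\,c_-m\ge1.05\,c_+m .
\end{equation}

\medskip\noindent\textbf{Step 5: Separating the count from the positions.}
Let $(D_i^-)$ and $(D_i^+)$ be i.i.d.\ sequences from $F$ conditioned on $(-\infty,l]$ and on $(l,\infty)$, respectively. Take them independent of each other and of $(N_l,U)$. The policy is symmetric in the data, so we may take the sample to consist of the first $N_l$ terms of $(D_i^-)$ and the first $n-N_l$ terms of $(D_i^+)$. Let $j=\lfloor r\rfloor$ and
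\[
M_y=\begin{cases}\#\{i\le j:D_i^->y\},&y<l,\\ \#\{i\le n-j:D_i^+\le y\},&y\ge l.\end{cases}
\]
On the event $\{r<V<s\}$ we have $N_l\ge j$. So $V_y\le V-M_y$ for $y<l$, and $V_y\le V+M_y$ for $y\ge l$. It follows that
\begin{align*}
f(V_y)&\le(f(V)-c_-M_y)^+\le f(V)(1-c_-M_y)^+&&\text{for }y<l,\\
f(V_y)&\le f(V)+c_+M_y&&\text{for }y\ge l.
\end{align*}
Define
\[
S=\frac1{|I|}\int_IM_y\,dy,\qquad A=\frac1{1+\Lambda}\Big[1+\frac1{|I|}\int_{-\infty}^l(1-c_-M_y)^+dy\Big].
\]
The variables $V$, $S$ and $A$ are independent. Since $j\ge nq/2\ge w/(2\eta)$, we have $c_-j>1$, so $A$ is finite. The order satisfies
\[
X-l=\int_l^\infty(1-f(V_y))\,dy-\int_{-\infty}^lf(V_y)\,dy .
\]
On $\{r<V<s\}$, this gives $X-l\ge|I|\,[1-c_+S-(1+\Lambda)Af(V)]$. Therefore
\begin{equation}\label{eq:incl}
\mathcal E\subseteq\{V>r,\ f(V)\ge\tau/A\},\qquad\text{where}\quad\tau=\frac{(1-c_+S)^+}{1+\Lambda}.
\end{equation}
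Both $\tau$ and $\tau/A$ lie in $[0,1]$. In particular, the inclusion also covers $V\ge s$, where $f(V)=1$.

Let $\lambda=h(\kappa,p)$. By Lemma~\ref{lem:bin}, $1.15/w\le\lambda=O(\eta)$. Moreover, $h(\cdot,p)$ is at most $(1+o(1))\lambda$ on $[r,\kappa]$ and at least $(1+o(1))\lambda$ on $[\kappa,s]$. Let $f^{-1}:[0,1]\to[r,s]$ be the inverse of $f$. Integrating the hazard rate from $\kappa$, we find deterministic exponents $2\le\alpha_-\le\alpha_+$, with $\alpha_\pm=(1+o(1))\,2w\lambda$, such that
\[
T(f^{-1}(x),p)\le T(\kappa,p)\,\Psi(x-f(\kappa))\quad\text{for }x\in[0,1],\qquad \Psi(u):=\max\{e^{-\alpha_-u},e^{-\alpha_+u}\}.
\]
By \eqref{eq:incl} and independence, $\Pb(\mathcal E)\le T(\kappa,p)\,\E[\Psi(\tau/A-f(\kappa))]$.

From $1/A\ge1-\log A$ and \eqref{eq:margin},
\[
\frac\tau A-f(\kappa)\ge\frac{c_+(1.05\,m-S)}{1+\Lambda}-\tau\log A .
\]
The function $\Psi$ is decreasing. It satisfies $\Psi(u+u')\le\Psi(u)\Psi(u')$, and $\Psi(\beta u)=\Psi(u)^\beta$ for $\beta\ge0$. Hence
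\begin{equation}\label{eq:product}
\Pb(\mathcal E)\le T(\kappa,p)\,\E\big[Z^{1/(1+\Lambda)}\chi(A)^\tau\big],
\end{equation}
where $Z=\exp(\alpha_+c_+S-1.05\,\alpha_-c_+m)$ and $\chi(x)=\max\{x^{\alpha_-},x^{\alpha_+}\}$.

\medskip\noindent\textbf{Step 6: Two moment bounds.}
We first show that $\E[Z]\le1$. The variable $S$ is a sum of $n-j$ independent variables in $[0,1]$, and
\[
\E[S]=\frac{n-j}{n(1-p)}\,m=(1+o(1))\,m .
\]
Since $\alpha_+c_+=O(\eta)$,
\[
\log\E[e^{\alpha_+c_+S}]\le(e^{\alpha_+c_+}-1)\,\E[S]=(1+o(1))\,\alpha_-c_+m\le1.05\,\alpha_-c_+m .
\]

We next show that $\E[\chi(A)]\le1$. Points $y$ with $F(y)=0$ contribute nothing to $A$, because there $M_y=j$ almost surely. For the other points $y<l$, put $\xi_y=F(y)/p\in(0,1]$ and $A_y=(1-c_-M_y)^+/\xi_y$. Then $A$ is an average of the constant $1$ and the variables $A_y$. The weights are $1/(1+\Lambda)$ and $\xi_y\,dy/(|I|(1+\Lambda))$, which are deterministic and have total mass one. As $\chi$ is convex and $\chi(1)=1$, it suffices to show that $\E[\chi(A_y)]\le1$.

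Let $d=\lceil\alpha_+\rceil$. Then $d\le2\alpha_-=O(\eta w)$, so $j-d\ge2/c_-$. For an integer $0\le M<1/c_-$,
\[
(1-c_-M)^{\alpha_-}\le\Big(1-\frac{c_-M}2\Big)^{2\alpha_-}\le\Big(1-\frac{c_-M}2\Big)^{d}\le\prod_{i=0}^{d-1}\Big(1-\frac M{j-i}\Big)=\binom{j-M}{d}\Big/\binom jd .
\]
Thus $\chi(A_y)\le\xi_y^{-d}\binom{j-M_y}d/\binom jd$. The right side has mean one, since $j-M_y\sim\mathrm{Bin}(j,\xi_y)$.

Finally, $\tau\in[0,1]$ and $Z$ are functions of $S$, which is independent of $A$. Jensen's inequality gives $\E[\chi(A)^\tau\mid S]\le1$ and $\E[Z^{1/(1+\Lambda)}]\le1$. By \eqref{eq:product}, $\Pb(\mathcal E)\le T(\kappa,p)\le\nu\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\textbf{Step 1.} Suppose that $\eta\le\eta_0$, and consider the reflection $(D,q,U)\mapsto(-D,1-q,1-U)$. It preserves $\eta$ and $\eps_n(\delta)$. The profile for $1-q$ is $v\mapsto1-f^\delta(n+1-v)$, so the reflected order is $-X$, with the same regret. With the minimizer $-x^*$, the share $\nu$ becomes $1-\nu$. Applying Proposition~\ref{prop:one} to both problems gives
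\[
\Pb\big(R_F(X)>\eps_n(\delta)\big)\le\nu\delta+(1-\nu)\delta=\delta .
\]
Point masses give zero regret. So $\pi^\delta$ is $(\eps_n(\delta),\delta)$-accurate, and Proposition~\ref{prop:lower} shows that it is minimax.

\textbf{Step 2.} By Lemma~\ref{lem:profile}, we may decrease $\eta_0$ so that $\eps_n(\delta)\ge\eta/3$ whenever $\eta\le\eta_0$. Set $\eps_0=\eta_0/5$. Suppose that $\eta>\eta_0$ at data size $n$, and let $n'>n$ be the first size at which $\eta\le\eta_0$. At that size $\eta>\eta_0/\sqrt2$, so
\[
\eps_n(\delta)\ge\eps_{n'}(\delta)>\eta_0/(3\sqrt2)>\eps_0 .
\]
Hence $\eps_n(\delta)\le\eps_0$ implies $\eta\le\eta_0$, which proves i). Part ii) follows from i) and Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:limits}}]
\textit{i)} Take a pair for which the ratio in \eqref{eq:epsn} exceeds $3/2$, and put $p_1=p$ and $p_2=1-p'$. Then $\sum_ip_i/(1-2p_i)<2/3$. So $p_i<2/7$ and, by convexity, $p_1+p_2<2/5$.

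Consider a test that follows two equal samples and randomizes on unequal ones. Its errors are $p_i^2+2p_i(1-p_i)\beta_i$, where $\beta_1+\beta_2=1$. The $i$th error is at most $1/5$ if $\beta_i\le G(p_i)$, where
\[
G(x)=\frac12+\frac1{10x}-\frac2{5(1-x)} .
\]
On $(0,2/7]$, $G$ is positive, decreasing and convex, so $G(p_1)+G(p_2)\ge2G(1/5)=1$. The pair is therefore not confusable, and $\eps_2(1/5)\le3/2$.

Now let $F_0$, $F_1$ and $F_2$ put masses $(4/5,1/5,0)$, $(a,1-2a,a)$ and $(0,1/5,4/5)$ on $\{0,1,2\}$, with $a=0.12$. A $(3/2,1/5)$-accurate policy must order at least $3/2$ with probability at least $4/5$ under $F_2$. By the Neyman--Pearson lemma, it then does so with probability at least $a^2+a(1-2a)>1/10$ under $F_1$. By symmetry, using $F_0$, it orders at most $1/2$ with probability more than $1/10$ under $F_1$. In both cases its regret under $F_1$ is at least $(1/2-a)/(2a)>3/2$, a contradiction.

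\textit{ii)} Consider the test that selects $p'$ with probability $\frac12+\frac12\big(\one\{D_1=0\}-\frac{p+p'}2\big)$. Both of its errors equal $\frac12-\frac{p'-p}4$. So confusable pairs have $p'-p<2-4\delta$, and $\eps_n(\delta)\to0$.

Next, perturb the distribution with masses $(q,0,1-q)$ on $\{0,1,2\}$ into three distributions whose unique optimal orders are $0$, $1$ and $2$. Take the perturbations so small that each law of $n$ samples is within $1/10$ of the unperturbed one in total variation. For some $\eps>0$, the three sets of orders with regret at most $\eps$ are disjoint. Every policy then succeeds with probability at most $1/3+1/10<1/2$ on one of the three. Thus $\Qs(\delta)\ge\eps$ for all $\delta<1/2$.
\end{proof}

\section{Proofs for Section~\ref{sec:asym}}\label{app:asym}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:asym}}]
The estimate for $\Qs(\delta)$ follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:profile}. Let $\pi$ be SAA-like, let $k=\lceil qn\rceil$, and fix $\xi\in(0,1)$. We take $\eta$ small depending only on $\xi$.

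\textbf{Step 1: Lower bound.} For $p=q-(1-\xi)w/n$, Lemma~\ref{lem:bin}(ii) gives $\vu(p)>k+1$, so $B_{k+1}(p)>\delta$. Under $\Ber_p$, the policy thus orders $0$ with probability more than $\delta$. Its regret is then $\rho(p)=(1-\xi+o(1))\eta$.

\textbf{Step 2: Upper bound.} Let $\eps=(1+\xi)\eta$, and define $\mathcal E$, $\nu$, $p$ and $\theta$ for this $\eps$ as in Step 1 of the proof of Proposition~\ref{prop:one}. Outside the trivial case treated there, \eqref{eq:nu} holds, and $\Pb(\mathcal E)\le T(k-1,p)$.

If $\theta\ge4$, then $T(k-1,p)\le T(r,p)\le\nu\delta$, by \eqref{eq:far} and $\eps_n(\delta)\le\eps$. If $\theta<4$, then \eqref{eq:nu} and \eqref{eq:rho} give $\theta\ge(1+\xi/2)/\nu$. Hence $\nu>1/4$ and
\[
k-1-\vu(p)=w(\theta-1+o(1))\ge w(1/\nu-1)\ge w\log(1/\nu).
\]
Lemma~\ref{lem:bin}(iii) again gives $\Pb(\mathcal E)\le\nu\delta$. The argument uses only that the ranks are within $2$ of $qn$, so by reflection the over-ordering error has probability at most $(1-\nu)\delta$. Thus $\pi$ is $((1+\xi)\eta,\delta)$-accurate.

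Since $\xi$ is arbitrary, the second estimate follows. Solving the two estimates for $n$, and using Theorem~\ref{thm:main}(ii) with the monotonicity of $\eps_n(\delta)$, gives the data sizes.
\end{proof}

\section{Proofs of Auxiliary Results}\label{app:aux}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:bin}}]
We drop the argument $p$ from $b_j(p)$.

\textit{i)} Let $v=np+u\sigma$, $j=\lfloor v\rfloor$, $L=\sigma/(1+u)$ and $a=u/(1+u)$. Since $u\le10z$, we have $1/L=O(\eta)$. Recall that
\[
\frac{b_{k+1}}{b_k}=1-\frac{k+1-(n+1)p}{(k+1)(1-p)} .
\]
Fix $C\ge2$. For $k=j+i$ with $0\le i\le CL$, the denominator is $(1+o(1))\sigma^2$ and the numerator is $u\sigma+i+O(1)$. Summing logarithms and writing $t=i/L$, we get, uniformly for $t\le C$,
\[
\log(b_{j+i}/b_j)=-at-(1-a)^2t^2/2+o(1).
\]
We have $a+(1-a)^2/2\ge1/2$, and $(b_k)$ is log-concave. Hence $b_{j+i}/b_j\le e^{-t/3}$ for all $i\ge\lceil L\rceil$. Taking Riemann sums and then letting $C$ grow,
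\[
\sum_{i\ge0}\frac{b_{j+i}}{b_j}=(1+o(1))\,L\int_0^\infty e^{-at-(1-a)^2t^2/2}\,dt=(1+o(1))\frac{\sigma}{H(u)} .
\]
This is uniform because the integral is bounded away from zero for $a\in[0,1]$. The sum differs from $1/h(v,p)$ by at most $1=o(L)$, which proves the first claim.

For $v\le np$, we have $h(v,p)\le\max_kb_k/T(np,p)$. A mode lies in $\{\lfloor np\rfloor,\lfloor np\rfloor+1\}$, so this bound is $(1+o(1))h(np,p)$.

\textit{ii)} The Berry--Esseen theorem gives $T(np,p)=1/2+o(1)$. Let $G(u)=\int_0^uH$. By i), for $0\le u\le10z$,
\[
-\log\big(2T(np+u\sigma,p)\big)=(1+o(1))\,G(u)+o(1).
\]
We have $G(z)=-\log(2\delta)\ge\log2.5$. As $G$ is convex and $G(0)=0$, for $\xi\in(0,1)$ we have $G((1+\xi)z)\ge(1+\xi)G(z)$ and $G((1-\xi)z)\le(1-\xi)G(z)$. Hence $\vu(p)=np+(1+o(1))z\sigma$.

Write $\vu(p)=j+\gamma$ with $j$ an integer and $0<\gamma<1$, which excludes finitely many $p$. We have $B_j'=jb_j/p$ and $B_{j+1}'=(n-j)b_j/(1-p)$. Differentiating $T(\vu(p),p)=\delta$ gives
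\[
\vu'(p)=(1-\gamma)\frac jp+\gamma\,\frac{n-j}{1-p}=(1+o(1))\,n .
\]
The claims for $\vl$ follow from $\vl(p)=n+1-\vu(1-p)$, with $1-q$ in place of $q$.

\textit{iii)} Let $u_0=(\vu(p)-np)/\sigma=(1+o(1))z$. In the stated range, i) gives $wh(v,p)\ge(1+o(1))\,u_0H(u_0)$. The function $uH(u)$ is continuous and increasing on $[0,\infty)$, and it exceeds $1.17$ at $z_{1/5}=0.8416\ldots$ This gives the hazard bound. Integrating it gives the tail bound.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:profile}}]
The claims on $r$ and $s$ follow from Lemma~\ref{lem:bin}(ii) and $w\le\eta n\min(q,1-q)$. The same lemma shows that, for $v\in[r,s]$, both $\vu^{-1}(v)$ and $\vl^{-1}(v)$ lie within $3w/n$ of $q$. By \eqref{eq:rho} and the chain rule, $\rho_\pm'(v)=\pm(1+o(1))/\sigma^2$ outside a finite set. Integrating from $\rho_+(r)=0$ and $\rho_-(s)=0$,
\[
\rho_+(v)=(1+o(1))\frac{v-r}{\sigma^2},\qquad \rho_-(v)=(1+o(1))\frac{s-v}{\sigma^2}.
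\]
The profile is continuous and, outside a finite subset of $[r,s]$,
\[
(f^\delta)'=\frac{\rho_+'\rho_--\rho_+\rho_-'}{(\rho_-+\rho_+)^2}=\frac{1+o(1)}{s-r}=\frac{1+o(1)}{2w}.
\]
Finally, \eqref{eq:line} gives $\eps_n(\delta)=(1+o(1))(s-r)/(4\sigma^2)=(1+o(1))\,\eta/2$.
\end{proof}

\end{document}
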